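# Private Remote Phase Estimation under Arbitrary Attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kianvash, Barbieri and Rosati proposed to estimate a remote phase privately with coherent states and heterodyne detection, and computed the privacy for one passive attack. Later explicit certificates for continuous-variable sensing assume identical attacks on independent rounds. We remove both restrictions and find the optimal asymptotic privacy of this type of protocol in closed form, for any loss and excess noise. Joint attacks turn out to be strictly stronger than collective ones. If the outcomes of an ideal heterodyne detector are published, the eavesdropper estimates the phase better than the legitimate user, whatever the modulation and the check. Adding private noise to the outcomes restores privacy. For the resulting protocol we prove a finite-size bound that holds for every attack, and we construct an attack that saturates it asymptotically. We also obtain the exact excess-noise threshold for positive privacy.

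---

*Introduction* – In private remote quantum sensing (PRQS), Alice sends probes to Bob, who exposes them to a sample, measures them and publishes the results [1–3]. Alice knows how the probes were prepared, so she can interpret these results. The aim is that Eve, who controls the channel, should obtain a worse estimate.

Kianvash, Barbieri and Rosati [4] introduced a continuous-variable (CV) protocol of this kind, with binary coherent probes of mean photon number $n$ and a pure-loss channel of transmissivity $\eta$. Their Eve discriminates each tapped state and averages the sign-corrected outcomes, which gives the asymptotic privacy $e^{-4(1-\eta)n}$. For qubits, Ref. [3] treats general attacks through worst-case bounds, and Ref. [5] computes Eve's Fisher information exactly for collective attacks, i.e., those acting identically and independently on each round. Rosati and Barbieri [6] recently proved that Gaussian attacks are optimal in CV displacement sensing at a given multi-round covariance matrix, and derived explicit certificates for collective attacks. To our knowledge, no tight privacy bound is known against coherent attacks, which act jointly on all rounds.

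Here we obtain such a bound for CV phase estimation. We first show that Eve can hold the channel parameters in a narrow quantum superposition. This raises her Fisher information by an amount proportional to the number of rounds, and no check can reject it. We then prove that she can do no better against a Gaussian-modulated protocol with a simple check. We build on several known ideas: purification bounds in noisy metrology [7], non-demolition measurements of collective observables [8], and the trusted noise [9] and energy tests [10] of quantum key distribution. All proofs are in the Supplementary Material (SM).

*The protocol* – Alice sends $N$ coherent states $|\alpha_j\rangle$. The amplitudes are iid, with $\mathbb E|\alpha_j|^2=n>0$ and finite moments of all orders. Bob privately assigns each round to the check set $C$, independently with probability $\gamma$, and otherwise to the sensing set $S$. In sensing rounds he applies $e^{i\phi b^\dagger b}$ to his mode $b$. In every round he performs heterodyne detection and adds private noise $\mathcal{CN}(0,\nu)$ to the outcome, obtaining $\beta_j$. Here $\mathcal{CN}(m,v)$ is the circular complex Gaussian of mean $m$ and variance $v$.

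After all probes have arrived, the CHECK phase accepts or aborts according to some rule based on the data. On acceptance Bob publishes $C$ and all the $\beta_j$. In the ESTIMATION phase Alice computes $\hat\phi^A=\arg\sum_{j\in S}\alpha_j^*\beta_j$. The protocol of Ref. [4] is the case $\alpha_j=\pm\sqrt n$, $\gamma=\nu=0$.

The users design the check for a *nominal channel* with transmissivity $0<\eta<1$ and $\xi\ge0$ noise photons at the output. We write
$$
\sigma=1+\nu,\qquad \mu=1+2\nu,\qquad D=\sigma+\mu n,\qquad n_B=\eta n+\xi .
$$
On this channel a sensing round gives $\beta_j\sim\mathcal{CN}(\sqrt\eta\,\alpha_je^{i\phi},\sigma+\xi)$. Linearizing the estimator as in Ref. [4], Alice's mean-square error (MSE) for $N\to\infty$ and $\gamma\to0$ is
$$
\mathrm{MSE}_A\sim\frac{\sigma+\xi}{2N\eta n}.\tag{1}
$$

Eve is not bound by the nominal channel. She may apply any joint operation to the $N$ probes, keep a quantum memory, and measure after the announcement. We assume that the users' devices and phase reference are trusted, and that Eve reaches Bob's laboratory only through the $N$ signal modes.

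The prior of $\phi$ is a smooth density $\varrho$ on an interval of length at most $\pi$. It vanishes at the endpoints and has $J=\int\varrho'^2/\varrho<\infty$. We denote by $p$ the acceptance probability, and by $\mathrm{MSE}_E$ Eve's Bayesian error conditioned on acceptance. The privacy is defined as in Ref. [4],
$$
\mathcal P=1-\frac{\mathrm{MSE}_A}{\mathrm{MSE}_E},\tag{2}
$$
with $\mathrm{MSE}_A$ evaluated on the nominal channel. Alice's error under attack is bounded separately below.

Our results involve a single function, Eve's optimal Fisher information per round:
$$
f(\eta,\xi)=\frac4\Lambda\Big[\nu\eta n\,(n-n_B)+\xi\,(n_B+1)D\Big],\qquad \Lambda=\nu(D-\mu\eta n)+\mu\xi D.\tag{3}
$$
For $\nu=0$ and $\xi>0$ this equals $4(n_B+1)$. We define $f=4(n_B+1)$ also at $\nu=\xi=0$.

*Channels in superposition* – Suppose that Eve implements the nominal channel and keeps its environment. She estimates $\phi$ by correlating $\beta_j$ with an environment operator $g_j$. Part of her error comes from the fluctuations of
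$$
\Omega=\sum_j i\,(b_j^\dagger g_j-g_j^\dagger b_j).\tag{4}
$$
She has access to this observable before she forwards the probes. She can therefore measure it with a pointer and later subtract the result.

A resolution equal to a small fraction of $\sqrt N$ suffices. The back-action then shifts the channel parameters by a random amount of order $N^{-1/2}$, which is the size of the users' own statistical uncertainty. For $\nu=\xi=0$ the best version of the attack uses a very weak amplifier whose gain is in superposition.

**Result 1.** *Take any modulation, any $\nu\ge0$, $\gamma\to0$, and any sequence of checks that accepts the nominal channel with probability tending to one. For every $\epsilon>0$ there is a sequence of attacks with $p\to1$ and*
$$
\limsup_{N\to\infty}N\,\mathrm{MSE}_E\le\frac1{f(\eta,\xi)}+\epsilon.\tag{5}
$$

*MSE analysis* – For the opposite bound, let $\alpha_j\sim\mathcal{CN}(0,n)$, $\nu>0$ and $0<\gamma<1$. The users fix thresholds $0<\eta_0\le1$ and $\xi_0\ge0$, and a margin $\delta>0$. Put $n_0=\eta_0n+\xi_0$. Alice discloses $\alpha_j$ for $j\in C$, and Bob accepts if both of the following hold:
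$$
\text{(i)}\ \ \frac1N\sum_{j=1}^N|\beta_j|^2\le\sigma+n_0-\delta,\qquad
\text{(ii)}\ \ \frac{1-\gamma}{\gamma N}\sum_{j\in C}\mathrm{Re}(\alpha_j^*\beta_j)\ge\sqrt{\eta_0}\,n.\tag{6}
$$
Neither test depends on $\phi$, so an abort reveals nothing about it.

**Result 2.** *For every $N$, every attack and every estimator of Eve,*
$$
\sqrt{p\,\mathrm{MSE}_E}\ \ge\ \frac{p-2\sqrt\varepsilon}{\sqrt{F_N+J}}-\pi\sqrt\varepsilon,\qquad
\varepsilon=\exp\!\Big[-\frac{N\delta^2}{2\sigma(\sigma+2n_0)}\Big],\tag{7}
$$
*where*
$$
F_N=Nf(\eta_0,\xi_0)+\frac{12\,\sigma\nu Dc_0}{\Lambda_0^2}\,\Gamma,\qquad
\Gamma=\sqrt{\frac{N(n+1)(n_0+\sigma)(1+\ln N)}{\gamma}},\tag{8}
$$
*$c_0=\sqrt{\eta_0n(n+1)}$, and $\Lambda_0$ is $\Lambda$ evaluated at $(\eta_0,\xi_0)$.*

The difficulty is that the Fisher information contains of order $N^2$ cross terms between rounds, which the check does not control. We subtract from the phase generator an operator that Eve cannot see. It is chosen so that the remainder creates exactly one photon in a vacuum mode of Bob's receiver. Different rounds then contribute orthogonal vectors, and all cross terms vanish for every attack.

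*Asymptotic performance* – Let $\mathcal P_\infty$ be the infimum of $\liminf_N\mathcal P$ over all sequences of attacks with $p\to1$. Results 1 and 2 match in this limit.

**Result 3.** *Every protocol covered by Result 1 satisfies*
$$
\mathcal P_\infty\le\mathcal P^*=1-\frac{(\sigma+\xi)\,f(\eta,\xi)}{2\eta n}.\tag{9}
$$
*For $\nu>0$, Gaussian modulation with the check (6) attains $\mathcal P^*$, and finite constellations come arbitrarily close to it. There are $n$ and $\nu$ with $\mathcal P^*>0$ if and only if*
$$
\eta>\frac{4\xi(1+\xi)}{1+2\xi}.\tag{10}
$$

Three consequences appear already for pure loss. Let $\xi=0$ and let $m=(1-\eta)n$ be the number of lost photons per round.

First, some trusted noise is necessary. For $\nu=0$,
$$
\mathcal P_\infty\le-1-\frac2{\eta n},\tag{11}
$$
so Eve's MSE is less than half of Alice's. This applies to the protocol of Ref. [4] once Eve is unrestricted.

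Second, any fixed $\nu>0$ is enough to escape (11), since
$$
\mathcal P^*=\frac{\sigma-m}{\sigma+\mu m}\ \xrightarrow[\nu\to0^+]{}\ \frac{1-m}{1+m}.\tag{12}
$$
Alice's MSE grows only by the factor $1+\nu$. The limit equals $e^{-2\,\mathrm{artanh}\,m}$, which exceeds $e^{-4m}$ for $0<m\le0.95$. In this range the privacy guaranteed against all attacks is higher than that found in Ref. [4] against one.

Third, a collective-attack analysis overestimates the privacy. With Gaussian modulation, collective attacks that reproduce the nominal statistics give Eve a quantum Fisher information per round of at most $f_{\rm coll}$, where for $\nu>0$
$$
\frac f{f_{\rm coll}}=1+\frac n{\sigma+\mu m}.\tag{13}
$$
For $\eta=0.9$, $n=10$ and $\nu\to0^+$, the collective value of the privacy is $5/6$, whereas $\mathcal P^*\to0$. Under our attack the users' data are just a mixture of memoryless channels. Eve gains because she holds the mixing variable coherently. This does not contradict de Finetti arguments that discard rounds [3, 5], since here every outcome is published.

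*Finite-size behaviour* – Equation (7) is explicit at every $N$. For example, $\eta=1/2$, $\xi=0.01$ and $n=\nu=1$ give $f\approx0.35$ and $\mathcal P^*\approx0.29$. Choosing $N=10^{10}$, $\gamma=0.002$, $\eta_0=0.496$, $\xi_0=0.015$ and $\delta=5\times10^{-4}$ gives $\varepsilon<e^{-200}$ and $F_N<0.41N$. Alice's Fisher information exceeds $0.49N$. We have not optimized the constants in (8).

Eve may also try to bias Alice, for instance by shifting the phase of the channel. Alice can guard against this by using the check rounds as a reference:
$$
\tilde\phi^A=\arg\sum_{j\in S}\alpha_j^*\beta_j-\arg\sum_{j\in C}\alpha_j^*\beta_j .
$$
For every attack, with the error taken modulo $2\pi$,
$$
\mathbb E\big[\mathbb 1_{\rm acc}\,(\tilde\phi^A-\phi)^2\big]\le\frac{\pi^2(n_0+\sigma)(1+\ln N)}{\gamma N\eta_0n}.\tag{14}
$$
We do not claim that this integrity bound is tight.

*Conclusions* – We have determined the optimal asymptotic privacy of remote phase estimation with coherent probes and published heterodyne outcomes, with no assumption on the attack, and certified it at finite size. Coherent attacks change the answer at leading order, and trusted noise at the receiver is needed to withstand them. The optimality statements concern this family of protocols. Squeezed probes, other processing of the outcomes, or encryption with a secret key lie outside it. A natural next question is whether the same gap between collective and coherent attacks occurs for qubits.

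---

## Supplementary Material

We represent Bob's noisy heterodyne measurement by the normal operator
$$
\beta=b+\zeta,\qquad\zeta=\sqrt\nu\,w+\sqrt\sigma\,v^\dagger,\tag{15}
$$
where $v,w$ are vacuum modes in his laboratory. This gives the same joint state of the outcome and all outside systems as heterodyne detection followed by classical noise. The measurement is phase covariant. Hence in sensing rounds we may write $\beta_j=e^{i\phi}\beta_j^0$, where $\beta_j^0$ is the outcome without the sample.

## A. Full derivation of the attack

### A.1 Eve's observable

Eve realizes the nominal channel as a loss $\eta_1=\eta/(1+\xi)$ followed by an amplifier of gain $1+\xi$ [11]. With vacuum inputs $e_0,d_0$,
$$
b_1=\sqrt{\eta_1}\,a_{\rm in}+\sqrt{1-\eta_1}\,e_0,\qquad e=\sqrt{1-\eta_1}\,a_{\rm in}-\sqrt{\eta_1}\,e_0,
$$
$$
b=\sqrt{1+\xi}\,b_1+\sqrt\xi\,d_0^\dagger,\qquad d^\dagger=\sqrt{1+\xi}\,d_0^\dagger+\sqrt\xi\,b_1 .
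$$
She keeps $e$ and $d$. For real $\kappa=(\kappa_1,\kappa_2)^T$ define
$$
g=\kappa_1e+\kappa_2d^\dagger,\qquad h=\langle b^\dagger g\rangle,\qquad V=\sigma\langle gg^\dagger\rangle+\nu\langle g^\dagger g\rangle .
$$
These moments depend on the modulation only through $n$. With $n_1=\eta_1n$ and $n_2=n-n_1$, they are $h=\sqrt{1+\xi}\,\kappa^T\ell$ and $V=\kappa^TM\kappa$, where
$$
\ell=\begin{pmatrix}\sqrt{n_1n_2}\\ \sqrt\xi\,(n_1+1)\end{pmatrix},\qquad
M=\begin{pmatrix}\sigma+\mu n_2&\mu\sqrt{\xi n_1n_2}\\ \mu\sqrt{\xi n_1n_2}&\nu+\mu\xi(n_1+1)\end{pmatrix}.
$$
Using $\mu-\sigma=\nu$ and $(1+\xi)(n_1+1)=n_B+1$, we find
$$
\det M=\nu(\sigma+\mu n_2)+\mu\xi(D-\nu n_1)=\Lambda,
$$
$$
(1+\xi)\,\ell^T\mathrm{adj}(M)\,\ell=(1+\xi)\big[\nu n_1n_2+\xi(n_1+1)(D-\nu n_1)\big]=\nu\eta n(n-n_B)+\xi(n_B+1)D .
$$
Unless $\nu=\xi=0$, the matrix $M$ is positive definite, and the choice $\kappa=M^{-1}\ell$ gives
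$$
4h^2/V=f(\eta,\xi)>0.\tag{16}
$$
The case $\nu=\xi=0$ is treated in Sec. A.3.

### A.2 Eve's MSE

Fix a small $\theta>0$. We compute the error as if Bob always published. Dividing by $p$ then gives an upper bound on $\mathrm{MSE}_E$.

Eve uses the first $\lceil\theta N\rceil$ rounds for a rough estimate. She heterodynes $e_j$, with outcome $y_j$, and sets $\phi_0=\arg\sum y_j^*\beta_j$, summed over the sensing rounds of this batch. The branch of the argument is centred on the prior interval. The summands are independent and have a nonzero mean of phase $\phi$. The fourth-moment bound for independent sums then gives, uniformly in $\phi$,
$$
\mathbb E\Delta^4=O\big((\theta N)^{-2}\big),\qquad\Delta=\phi-\phi_0.\tag{17}
$$
Given $\phi$, the variable $\Delta$ is independent of the remaining $N'=N-\lceil\theta N\rceil$ rounds. All sums in the rest of this section, including $\Omega$, run over those rounds.

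Eve prepares a pointer with $[\hat q,\hat r]=i$ in a centred minimum-uncertainty Gaussian state, with
$$
\langle\hat q^2\rangle=\theta^2N,\qquad\langle\hat r^2\rangle=\frac1{4\theta^2N}.
$$
She applies $U=e^{-i\hat r\Omega}$, forwards the modes $b_j$, and measures $\hat q$. After the announcement she measures, by one homodyne detection per round,
$$
O=\sum_{j\in S}i\big(e^{i\phi_0}\beta_j^*g_j-\mathrm{h.c.}\big)+\sum_{j\in C}i\big(\beta_j^*g_j-\mathrm{h.c.}\big).
$$
Her estimate is
$$
\hat\phi^E=\phi_0+\frac{O-\hat q}{2Lh},\qquad L=(1-\gamma)N'.
$$

Let $O_1=\sum_ji(\beta_j^{0\dagger}g_j-\mathrm{h.c.})$, let $O_1^S$ be its restriction to $S$, and let $O_2=\sum_{j\in S}(\beta_j^{0\dagger}g_j+\mathrm{h.c.})$. Then
$$
\begin{aligned}
2Lh\,(\hat\phi^E-\phi)={}&(O_1-\Omega)+(\Omega-\hat q)+(\cos\Delta-1)\,O_1^S\\
&+\sin\Delta\,(O_2-2Lh)+2Lh\,(\sin\Delta-\Delta).
\end{aligned}\tag{18}
$$
We bound the root mean square of each term in the state after $U$, and add the results by the triangle inequality.

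Every term except the second commutes with $\hat r$, so it can be evaluated at a fixed value $r$ and then averaged. At fixed $r$ the rounds are iid, and $U$ acts through the real linear equations
$$
\partial_rb=g,\qquad\partial_re=-\kappa_1b,\qquad\partial_rd^\dagger=\kappa_2b.\tag{19}
$$
Thus all single-round moments, including $h(r)$ and $V(r)$, are smooth in $r$ and grow at most exponentially.

- The first term is $\sum_ji(\zeta_j^\dagger g_j-g_j^\dagger\zeta_j)$. On Bob's vacuum modes it acts as $\sum_ji(\sqrt\nu\,w_j^\dagger g_j-\sqrt\sigma\,v_j^\dagger g_j^\dagger)$, a sum of orthogonal vectors. Its mean square is $N'\,\mathbb EV(r)=N'(V+o(1))$.
- The second term has mean square $\theta^2N$, because $U^\dagger(\hat q-\Omega)U=\hat q$.
- The third and fifth terms are $O(1)$ by (17).
- At fixed $r$, $O_2$ has mean $2Lh(r)$ and variance of order $N$. Since $r$ is of order $N^{-1/2}$, the root mean square of $O_2-2Lh$ is $O(\sqrt N)$. The fourth term is therefore $O(1)$.

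It follows that
$$
\limsup_{N\to\infty}N\,\mathbb E(\hat\phi^E-\phi)^2\le\frac{(\sqrt V+\theta)^2}{4(1-\theta)^2h^2}.\tag{20}
$$
By (16), the right side tends to $1/f$ as $\theta\to0$.

### A.3 The noiseless case

Let $\nu=\xi=0$, so that $d$ starts in the vacuum, and take $g=d^\dagger$. At fixed $r$, the unitary $U$ is an amplifier of gain $\cosh^2r$, and
$$
h(r)=(n_B+1)\sinh r\cosh r,\qquad V(r)=(n_B+1)\sinh^2r .
$$
Give $\hat r$ the mean $r_0=N^{-1/4}/\theta$ and the standard deviation $\theta r_0$. Then $\hat q$, still centred, has standard deviation $N^{1/4}/2$. Use the same estimator with $h=h(r_0)$.

Divide the root mean squares in (18) by $\sqrt N\,r_0$ and let $N\to\infty$.

- The first term contributes at most $\sqrt{(n_B+1)(1+\theta^2)}$.
- The second contributes $\theta/2$.
- The third and fifth contribute zero.
- The root mean square of $O_2-2Lh$ is now $O(N\theta r_0+\sqrt N)$. By (17), the fourth term contributes $O(\sqrt\theta)$.

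Since $2Lh\sim2(1-\theta)N(n_B+1)r_0$, we obtain
$$
\limsup_{N\to\infty}N\,\mathbb E(\hat\phi^E-\phi)^2\le\frac{1+O(\sqrt\theta)}{4(n_B+1)}.\tag{21}
$$

### A.4 The attack passes every check

The users' data are distributed as if $r$ were a classical Gaussian variable. By (19), at fixed $r$ Bob's mode is $t_1(r)a_{\rm in}+t_2(r)e_0+t_3(r)d_0^\dagger$. The coefficients are real and smooth, with at most exponential growth. Hence
$$
\beta_j^0\sim\mathcal{CN}\big(t_1(r)\alpha_j,\ \sigma+t_3(r)^2\big),
$$
and $r=0$ gives the nominal law.

For variances $v_0,v_1\ge1$, the relative entropy of $\mathcal{CN}(m_1,v_1)$ with respect to $\mathcal{CN}(m_0,v_0)$ is at most $|m_1-m_0|^2+(v_1-v_0)^2$. Averaged over $\alpha_j$, one round therefore contributes at most $k\,r^2e^{k|r|}$ for a constant $k$. In Sec. A.3 we have $t_1=\sqrt\eta\cosh r$ and $t_3=\sinh r$, so the bound improves to $k\,r^4e^{k|r|}$.

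In both cases the average over $r$ is $O(1/N)$. By convexity, the relative entropy between the attacked and nominal laws of the whole data set is at most a constant $H$, independent of $N$ and $\phi$. Let $p_{\rm nom}$ be the nominal acceptance probability. Data processing, applied to the abort event, gives
$$
1-p\le\frac{H+\ln2}{\ln[1/(1-p_{\rm nom})]}\longrightarrow0 .
$$
Together with (20) and (21), this proves Result 1. ∎

## B. Full derivation of the bound on Eve's MSE

We use the entanglement-based description of Gaussian modulation [12]. In each round Alice keeps a mode $a$ of a two-mode squeezed vacuum with $\langle a^\dagger a\rangle=n$. Her heterodyne outcome is $\alpha^*/\lambda$, where $\lambda=\sqrt{n/(n+1)}$. After an arbitrary attack, the three parties hold a pure state $\psi$ whose marginal on Alice's modes is still a product of thermal states.

### B.1 Cancellation of the cross terms

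Call *Eve's observable* any bounded self-adjoint operator on her system that is controlled by the outcomes $\{\beta_j\}_{j\in S}$.

**Lemma.** *Let $\chi$ be any vector of the modes $\{a_j,b_j\}_{j\in S}$ and Eve's system, with finite photon-number moments in these modes. Put $\chi_\phi=e^{i\phi\sum_Sb_j^\dagger b_j}\chi\otimes|0\rangle_{vw}$. For all real $u,t$ there are vectors $\tau_\phi$ such that every observable $O$ of Eve satisfies*
$$
\partial_\phi\langle\chi_\phi|O|\chi_\phi\rangle=2\,\mathrm{Re}\langle\tau_\phi|O\chi_\phi\rangle,\tag{22}
$$
*and*
$$
\|\tau_\phi\|^2=\sum_{j\in S}\Big[\frac1\sigma\big\|(ub_j^\dagger-ta_j)\chi\big\|^2+\frac1\nu\big\|\big((u-1)b_j-ta_j^\dagger\big)\chi\big\|^2\Big].\tag{23}
$$

*Proof.* Consider one round. The operator $\bar b=b-w/\sqrt\nu$ commutes with $\beta$ and $\beta^\dagger$. Up to normalization it is a mode that stays in Bob's laboratory. Define
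$$
z=\frac{\beta-\bar b}\sigma=\frac w{\sqrt\nu}+\frac{v^\dagger}{\sqrt\sigma},
$$
and, with $s=u-\sigma$ and $k=-\sigma\nu-\mu s$, the symmetric operator
$$
K=\beta^\dagger\beta+s(\beta^\dagger z+z^\dagger\beta)+k\,z^\dagger z-t(za+z^\dagger a^\dagger)-\Big(\sigma+2s+\frac k\sigma\Big).
$$
On the vacuum $|0\rangle$ of $v$ and $w$,
$$
\begin{aligned}
\beta^\dagger\beta\,|0\rangle&=\big(b^\dagger b+\sqrt\sigma\,v^\dagger b^\dagger+\sqrt\nu\,w^\dagger b+\sqrt{\sigma\nu}\,v^\dagger w^\dagger+\sigma\big)|0\rangle,\\
(\beta^\dagger z+z^\dagger\beta)|0\rangle&=\Big(\frac{v^\dagger b^\dagger}{\sqrt\sigma}+\frac{w^\dagger b}{\sqrt\nu}+\frac{\mu\,v^\dagger w^\dagger}{\sqrt{\sigma\nu}}+2\Big)|0\rangle,\\
z^\dagger z\,|0\rangle&=\Big(\frac{v^\dagger w^\dagger}{\sqrt{\sigma\nu}}+\frac1\sigma\Big)|0\rangle .
\end{aligned}
$$
In $K$ the constants and the terms in $v^\dagger w^\dagger$ cancel, which leaves
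$$
(K-b^\dagger b)|0\rangle=\Big[\frac{v^\dagger}{\sqrt\sigma}(ub^\dagger-ta)+\frac{w^\dagger}{\sqrt\nu}\big((u-1)b-ta^\dagger\big)\Big]|0\rangle.\tag{24}
$$

Let $K_j$ be this operator for round $j$, with $a$ replaced by $e^{-i\phi}a_j$. Set
$$
\tau_\phi=i\sum_{j\in S}(b_j^\dagger b_j-K_j)\chi_\phi .
$$
In the representation where the $\beta_j$ are diagonal, $K_j$ acts only on $a_j$ and $\bar b_j$, while $O$ acts only on Eve's system. Thus $\langle K_j\chi_\phi|O\chi_\phi\rangle$ is real and does not contribute to the right side of (22). This proves (22).

By (24), $\tau_\phi$ is a sum of $2|S|$ vectors, each with one photon in a different ancillary mode. They are mutually orthogonal, and the factor $e^{-i\phi}$ makes their norms independent of $\phi$. This gives (23). ∎

### B.2 Choice of the coefficients

For a normalized state let $x_b=\langle b^\dagger b\rangle$, $x_a=\langle a^\dagger a\rangle$ and $c=\mathrm{Re}\langle ab\rangle$. One summand of (23) is
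$$
W=A_bx_b+A_ax_a+A_1-A_cc,
$$
with
$$
A_b=\frac{u^2}\sigma+\frac{(u-1)^2}\nu,\qquad A_a=\frac{\mu t^2}{\sigma\nu},\qquad A_1=\frac{u^2}\sigma+\frac{t^2}\nu,\qquad A_c=\frac{2t(\mu u-\sigma)}{\sigma\nu}.
$$
At the threshold values $(x_b,x_a,c)=(n_0,n,c_0)$,
$$
\sigma\nu W=(\nu+\mu n_0)u^2-2\mu c_0ut+Dt^2-2\sigma n_0u+2\sigma c_0t+\sigma n_0 .
$$
The quadratic part has determinant $(\nu+\mu n_0)D-\mu^2c_0^2=\Lambda_0>0$. We fix $u,t$ at the minimum,
$$
u=\frac{\sigma(n_0D-\mu c_0^2)}{\Lambda_0},\qquad t=-\frac{\sigma\nu c_0}{\Lambda_0}.
$$
Substitution gives
$$
A_bn_0+A_an+A_1-A_cc_0=\frac{n_0(n_0+1)D-c_0^2(\sigma+\mu n_0)}{\Lambda_0}=\frac{f(\eta_0,\xi_0)}4,\tag{25}
$$
$$
A_a=\frac{\sigma\nu\mu c_0^2}{\Lambda_0^2},\qquad A_c=\frac{2\sigma\nu Dc_0}{\Lambda_0^2}.\tag{26}
$$
All four coefficients are nonnegative. So is (25), since it is the value of $W$ at the output of the channel $(\eta_0,\xi_0)$.

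### B.3 The energy test

Let $\Pi$ project onto $\hat n_{\rm tot}=\sum_{j=1}^Nb_j^\dagger b_j\le Nn_0$. For $s>0$, the mean of $e^{-s\sum_j|\beta_j|^2}$ is the expectation of the operator
$$
(1+s\sigma)^{-N}\Big(1-\frac s{1+s\sigma}\Big)^{\hat n_{\rm tot}},
$$
as one verifies on coherent states. By Markov's inequality, $(1-\Pi)\psi$ passes test (i) with probability at most
$$
\exp N\Big[s(\sigma+n_0-\delta)-\ln(1+s\sigma)-\frac{sn_0}{1+s\sigma}\Big]\le\exp N\Big[-s\delta+\frac{s^2\sigma(\sigma+2n_0)}2\Big].
$$
The minimum over $s$ is $\varepsilon$. We now work with the subnormalized vector $\psi'=\Pi\psi$, which does not depend on $S$. Expectations in it, including the average over $S$, are denoted by $\mathbb E'$.

### B.4 Moments of the sensing rounds

For given $S$, dilate the measurements of the check rounds and give all their outputs to Eve. This can only help her. Project onto the passing of test (ii), call the resulting vector $\chi_S$, and put $p_2=\mathbb E_S\|\chi_S\|^2\le1$. Bob's photon number in $\chi_S$ is bounded and Alice's marginal is dominated by a thermal state, so the Lemma applies. We need three estimates.

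*Bob's energy.* The vector $\chi_S$ lies in the subspace $\sum_Sb_j^\dagger b_j\le Nn_0$. Hence
$$
\mathbb E_S\sum_{j\in S}\langle b_j^\dagger b_j\rangle_{\chi_S}\le p_2Nn_0.\tag{27}
$$

*Alice's energy.* The operator $G=\sum_S(a_j^\dagger a_j-n)$ commutes with $\Pi$ and with the check. Thus $\langle G\rangle_{\chi_S}\le\langle|G|\rangle_\psi\le\sqrt{Nn(n+1)}$, and
$$
\mathbb E_S\sum_{j\in S}\langle a_j^\dagger a_j\rangle_{\chi_S}\le p_2Nn+\sqrt{Nn(n+1)}.\tag{28}
$$

*Correlations.* Imagine measuring every round of $\psi'$ without the sample, and put $x_j=\mathrm{Re}(\alpha_j^*\beta_j^0)/\lambda$. The joint law of the $x_j$ does not depend on $S$, and
$$
\mathbb E_S\sum_{j\in S}\mathrm{Re}\langle a_jb_j\rangle_{\chi_S}=\mathbb E'\Big[\mathbb 1_{\rm(ii)}\sum_{j\in S}x_j\Big].
$$
Define
$$
Y=\sum_{j\in S}x_j-\frac{1-\gamma}\gamma\sum_{j\in C}x_j .
$$
The coefficients of the $x_j$ in $Y$ are independent and centred, with variance $(1-\gamma)/\gamma$. Therefore
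$$
\mathbb E'Y^2\le\frac1{\gamma\lambda^2}\,\mathbb E'\Big[\max_j|\alpha_j|^2\sum_j|\beta_j^0|^2\Big]\le\Gamma^2 .
$$
The last step uses two facts. For any fixed amplitudes, $\sum_j|\beta_j^0|^2$ has expectation at most $N(n_0+\sigma)$ in the truncated state. Also, $\mathbb E\max_j|\alpha_j|^2=n\sum_{k\le N}1/k\le n(1+\ln N)$.

Test (ii) implies $\sum_Sx_j\ge Nc_0-|Y|$, so
$$
\mathbb E_S\sum_{j\in S}\mathrm{Re}\langle a_jb_j\rangle_{\chi_S}\ge p_2Nc_0-\Gamma.\tag{29}
$$

Inserting (25) and (27)–(29) into (23) gives
$$
4\,\mathbb E_S\|\tau_\phi\|^2\le p_2Nf(\eta_0,\xi_0)+4A_c\Gamma+4A_a\sqrt{Nn(n+1)}\le F_N.\tag{30}
$$
The final inequality uses (26) and $\mu c_0\sqrt n\le D\sqrt{n_0+\sigma}$. The latter holds because $\mu n\le D$ and $\eta_0(n+1)\le n_0+\sigma$.

### B.5 Eve's MSE

We adapt the proof of the van Trees inequality [13]. Clipping Eve's estimate to the prior interval does not increase her error. After dilating her measurement, the estimate is an observable $\Phi$ in the sense of the Lemma. The projector $\Pi_1$ onto the passing of test (i) is another such observable, and it commutes with $\Phi$.

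For each $S$, the quantity $p_S=\|\Pi_1\chi_\phi\|^2$ is independent of $\phi$. Hence (22) gives $\mathrm{Re}\langle\tau_\phi|\Pi_1\chi_\phi\rangle=0$. The function $\varrho(\phi)\langle\chi_\phi|\Pi_1(\Phi-\phi)|\chi_\phi\rangle$ vanishes at the endpoints. Integrating its derivative yields
$$
p_S=\int d\phi\,\varrho\ \mathrm{Re}\Big\langle2\tau_\phi+\frac{\varrho'}\varrho\Pi_1\chi_\phi\ \Big|\ \Pi_1(\Phi-\phi)\chi_\phi\Big\rangle .
$$
The vector on the left has squared norm $4\|\tau_\phi\|^2+p_S(\varrho'/\varrho)^2$. Average over $S$ and apply the Cauchy–Schwarz inequality and (30). With $p'=\mathbb E_Sp_S\le1$,
$$
p'^2\le(F_N+J)\ \mathbb E'\big[\mathbb 1_{\rm acc}(\hat\phi^E-\phi)^2\big].
$$

It remains to restore $\psi$. The dilated protocol is linear in the state, the error is at most $\pi$, and $(1-\Pi)\psi$ is accepted with probability at most $\varepsilon$. The triangle inequality gives
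$$
\sqrt p\le\sqrt{p'}+\sqrt\varepsilon,\qquad
\sqrt{p\,\mathrm{MSE}_E}\ge\sqrt{\mathbb E'\big[\mathbb 1_{\rm acc}(\hat\phi^E-\phi)^2\big]}-\pi\sqrt\varepsilon .
$$
The first inequality implies $p'\ge p-2\sqrt\varepsilon$. This proves Result 2. ∎

### B.6 Alice's MSE under attack

Put
$$
T=\frac{1-\gamma}\gamma\sum_{j\in C}\alpha_j^*\beta_j^0,\qquad Z=\sum_{j\in S}\alpha_j^*\beta_j^0-T .
$$
Modulo $2\pi$, we have $\tilde\phi^A-\phi=\arg(1+Z/T)$, whose modulus is at most $\pi|Z/T|$. On acceptance, $|T|\ge N\sqrt{\eta_0}\,n$. Test (i) does not depend on $S$, so the variance calculation of Sec. B.4 gives
$$
\mathbb E\big[\mathbb 1_{\rm(i)}|Z|^2\big]\le\frac{N(n_0+\sigma)\,n\,(1+\ln N)}\gamma .
$$
This proves (14). ∎

## C. Large-$N$ limit

### C.1 Optimal privacy

The upper bound (9) follows from (1) and Result 1. To attain it, let $\nu>0$ and choose
$$
\gamma=\delta=N^{-1/3},\qquad\eta_0=\eta-N^{-1/4},\qquad n_0=n_B+2\delta .
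$$
On the nominal channel, the statistics in tests (i) and (ii) have standard deviations $O(N^{-1/2})$ and $O(N^{-1/3})$. Their margins are of order $N^{-1/3}$ and $N^{-1/4}$, respectively. By Chebyshev's inequality, the check accepts with probability tending to one.

Moreover $F_N/N\to f(\eta,\xi)$ and $N\varepsilon\to0$. Result 2 then gives $\liminf N\,\mathrm{MSE}_E\ge1/f$ whenever $p\to1$. Hence $\mathcal P_\infty=\mathcal P^*$.

### C.2 Finite constellations

Let Alice draw a Gaussian $\alpha$ as before but send $|[\alpha]\rangle$, where $[\alpha]$ is the nearest point of a finite grid. The check keeps the form (6). We control the correlation term by a Cauchy–Schwarz argument similar to that of Ref. [14].

Alice's heterodyne measurement embeds her mode isometrically in $L^2(\mathbb C)$, where $\alpha$ acts by multiplication. In this space the source state $\psi_0$ is the function $\alpha\mapsto|\alpha\rangle$, weighted by the square root of the Gaussian density. It satisfies $a^\dagger\psi_0=\alpha\psi_0/\lambda$. The rounded source has a purification $\tilde\psi_0$ in the same space. As the grid is refined and enlarged, dominated convergence gives $\tilde\psi_0\to\psi_0$ and $\alpha\tilde\psi_0\to\alpha\psi_0$.

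Let $\tilde a$ be $a$ truncated at a large photon number and extended by zero. It is bounded. So for any $\epsilon>0$ we can choose first the truncation and then the grid such that
$$
\|\tilde a\tilde\psi_0\|^2\le n+\epsilon,\qquad\|\tilde a^\dagger\tilde\psi_0\|^2\le n+1+\epsilon,\qquad\|(\tilde a^\dagger-\alpha/\lambda)\tilde\psi_0\|\le\epsilon .
$$
The Lemma did not use the commutation relations of $a$, so it holds for $\tilde a$. The argument for (28) applies to both $\tilde a^\dagger\tilde a$ and $\tilde a\tilde a^\dagger$. By the Cauchy–Schwarz inequality and (27), the right side of (29) decreases by at most $\epsilon N\sqrt{n_0}$.

Hence (7) holds with $F_N/N=f(\eta_0,\xi_0)+O(\epsilon)+o(1)$. The nominal test statistics and Alice's asymptotic error converge to their Gaussian values as the grid improves. We may therefore take $(\eta_0,\xi_0)$ arbitrarily close to $(\eta,\xi)$, and $\mathcal P_\infty$ approaches $\mathcal P^*$.

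### C.3 Noise threshold

With $m=(1-\eta)n$, equations (3) and (9) give
$$
\eta n\Lambda\,\mathcal P^*=\nu\eta n\big[\sigma+2\xi(\sigma+\xi)-(1+2\xi)m\big]-\xi D\big[(1+2\xi)\eta n+2(\sigma+\xi)(1+\xi)\big].\tag{31}
$$
Since $D\ge2\nu n$, the right side is at most
$$
\nu n(\sigma+\xi)\big[\eta(1+2\xi)-4\xi(1+\xi)\big].
$$
So (10) is necessary. Conversely, divide the right side of (31) by $\nu^2$ and let $\nu\to\infty$. The limit is $\eta n(1+2\xi)-2\xi(1+\xi)(1+2n)$, which is positive for large $n$ when (10) holds. This completes the proof of Result 3. ∎

### C.4 Comparison with collective attacks

Let $\xi=0$ and let the modulation be Gaussian. Coherent inputs and noisy heterodyne outputs determine a channel completely. A collective attack with the nominal statistics is therefore the pure-loss channel, and Eve's system is equivalent to the tapped mode.

The law of $\beta_j$ does not depend on $\phi$. Given $\beta_j$, the tapped mode is a displaced thermal state with amplitude $A$ and thermal occupation $n_{\rm th}$, where
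$$
A=\frac{\sqrt{\eta(1-\eta)}\,n\,\beta_je^{-i\phi}}{\sigma+\eta n},\qquad n_{\rm th}=\frac{\sigma m}{\sigma+\eta n}.
$$
The quantum Fisher information for the phase of such a state is $4|A|^2/(1+2n_{\rm th})$ [15]. Averaging over $\beta_j$, and comparing with (3) at $\xi=0$, we find
$$
f_{\rm coll}=\frac{4\eta nm}{\sigma+\mu m+n},\qquad f(\eta,0)=\frac{4\eta nm}{\sigma+\mu m}.
$$
Their ratio is (13).
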